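\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}[1]{[#1]_{\Lambda}^{2\Lambda}}

\begin{document}

\title{Global rates of convergence in log-concave density estimation under model misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When data come from a distribution $P$ on $\R^d$ that is not log-concave, the log-concave maximum likelihood estimator converges to the log-concave projection of $P$. We determine the worst-case rate of this convergence in squared Hellinger distance, over non-degenerate distributions with a bounded moment of order $q>1$. We first show that no estimator of the projection has supremum risk of smaller order than $n^{-1/\kappa}$, where
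\[
\kappa=\max\Bigl\{\frac{d+1}{2},\ \frac d2+\frac1{q-1},\ \frac{2q}{q-1}\Bigr\}.
\]
The middle term is new. It arises when rare, distant observations determine the support of the projection. Second, we show that the maximum likelihood estimator attains this rate. The bounds match up to constants, except at the single value $q=(d-2)/(d-4)$ when $d\geq5$, where a logarithmic factor remains. This closes the polynomial gap left by Barber and Samworth (2021). In particular, when $d\geq6$, three moments suffice for the rate $n^{-2/(d+1)}$ of the correctly specified model, and fewer do not.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The class $\mathcal F_d$ of upper semi-continuous, log-concave densities on $\R^d$ admits a maximum likelihood estimator that needs no tuning \citep{CSS2010}. The estimator also has a well-defined target when the model is wrong. If $P$ has a finite first moment and is not supported on a hyperplane, then it has a unique \emph{log-concave projection}
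\[
\psi^*(P):=\argmax_{f\in\mathcal F_d}\int\log f\,dP .
\]
Writing $\Pn$ for the empirical distribution of a random sample $X_1,\ldots,X_n$ from $P$, the maximum likelihood estimator $\hat f_n:=\psi^*(\Pn)$ converges to $\psi^*(P)$ \citep{CuleSamworth2010,DSS2011}. Here $P$ need not even have a density. This stability underlies the use of log-concave projections in regression \citep{DSS2011}, independent component analysis \citep{SamworthYuan2012} and classification \citep{ChenSamworth2013}.

For a correctly specified model, the rate of convergence in the squared Hellinger distance $h^2(f,g):=\int(f^{1/2}-g^{1/2})^2$ is well understood. It is $n^{-4/5}$ when $d=1$ \citep{DossWellner2016,KimSamworth2016}. For $d\geq2$, \citet{KimSamworth2016} proved a minimax lower bound of order $n^{-2/(d+1)}$, and showed that $\hat f_n$ attains it up to a logarithmic factor when $d\leq3$. Following work of \citet{CDSS2018}, the same was shown for $d\geq4$ by \citet{KDR2019}; see also \citet{Han2021}.

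Much less is known under misspecification. For $X\sim P$, let $\sigma_P:=\inf_{\|u\|=1}\E|u^T(X-\E X)|$, and for $q>1$ and $\sigma\in(0,1]$ let
\[
\mathcal P_{d,q,\sigma}:=\bigl\{P:\E\|X\|^q\leq1,\ \sigma_P\geq\sigma\bigr\}.
\]
\citet{BarberSamworth2021} proved that, for small $\sigma$,
\begin{equation}
\label{Eq:BS}
n^{-\min\{\frac2{d+1},\frac{q-1}{2q}\}}\lesssim\sup_{P\in\mathcal P_{d,q,\sigma}}\E\,h^2\bigl(\hat f_n,\psi^*(P)\bigr)\lesssim n^{-\min\{\frac1{2d},\frac{q-1}{2q}\}}\log^{3/2}n .
\end{equation}
The exponents agree when $d=1$. For $d\geq2$ they differ unless $q$ is close to 1, by a factor approaching four in high dimensions. It has therefore remained open whether misspecification slows the estimator down even when the tails of $P$ are light.

In this paper we find the correct exponent for every $d$ and $q$. Let
\begin{equation}
\label{Eq:kappa}
\kappa:=\max\Bigl\{\frac{d+1}{2},\ \frac d2+\frac1{q-1},\ \frac{2q}{q-1}\Bigr\}.
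\end{equation}
Theorem~\ref{Thm:Lower} in Section~\ref{Sec:Lower} shows that every estimator of $\psi^*(P)$ has supremum risk at least of order $n^{-1/\kappa}$. Theorem~\ref{Thm:Main} in Section~\ref{Sec:Rates} shows that $\hat f_n$ attains this rate. The resulting rate is $n^{-(q-1)/(2q)}$ for $d\leq3$, and $n^{-\min\{2/(d+1),(q-1)/(2q)\}}$ for $d=4,5$. For $d\geq6$ there are three regimes:
\begin{equation}
\label{Eq:Rates}
n^{-1/\kappa}=\begin{cases}
n^{-\frac{q-1}{2q}}&\text{if }1<q\leq\frac{d-2}{d-4},\\[2pt]
n^{-\frac{2(q-1)}{d(q-1)+2}}&\text{if }\frac{d-2}{d-4}\leq q\leq3,\\[2pt]
n^{-\frac2{d+1}}&\text{if }q\geq3.
\end{cases}
\end{equation}
Thus neither side of \eqref{Eq:BS} is sharp in general. For instance, if only the variance is bounded and $d\geq7$, the rate is $n^{-2/(d+2)}$. On the other hand, for $d\geq4$ and sufficiently many moments, misspecification does not affect the worst-case rate at all.

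There is one exception to the exact agreement of our bounds. When $d\geq5$ and $q=(d-2)/(d-4)$, the upper bound has an additional factor $(\log n)^{1/\kappa}$. We do not know whether it is needed.

Our starting point is the insight of \citet{KimSamworth2016} that the difficulty of log-concave estimation lies in the convex \emph{domain} of the log-density. They obtained their lower bound by removing caps from a ball. For their upper bound, they standardised the estimator to place it under an exponential envelope, and then cut the log-density by level, by location and into nested layers near the boundary, covering each piece to its own accuracy. We follow both parts of this plan. The obstacle is that their brackets are small with respect to Lebesgue measure, whereas a misspecified $P$ may put all of its mass where a bracket is wide. We therefore cover the layers in the supremum norm and use only one-sided deviation bounds. The errors are arranged so that what remains of the negative log-density still lies above a convex function of almost the same normalising constant. The optimality of $\psi^*(P)$ can then be applied to that function, and no regularity of $P$ is required. Section~\ref{Sec:Env} constructs the layers and Section~\ref{Sec:Rates} bounds their entropy.

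Proofs are given in the Appendix. We end this section by noting some related work. The oracle inequalities of \citet{KGS2018} and the agnostic bounds of \citet{DKS2017} also allow misspecification. They contain a term measuring the distance from $P$ to the model, so they do not give a rate of convergence to $\psi^*(P)$. The layers in Section~\ref{Sec:Env} refine the Lipschitz majorants of the log-density used by \citet{BarberSamworth2021}. Our one-sided deviation bound is in the spirit of the offset processes of \citet{LRS2015}. Our entropy calculation adapts the device of \citet{Dudley1974} and \citet{Bronshtein1976} of describing a convex set from a surrounding surface; see \citet{GaoWellner2017} for related bounds in $L_p$ norms.

Throughout, $Pg:=\int g\,dP$, and integrals with no stated measure are with respect to Lebesgue measure. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the constants $c,C>0$ depend only on $d$, $q$ and $\sigma$, unless stated otherwise.

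\section{Minimax lower bounds}
\label{Sec:Lower}

For a density estimator $\tilde f_n$ based on $X_1,\ldots,X_n$, define the supremum risk
\[
\mathcal R(\tilde f_n,\mathcal P_{d,q,\sigma}):=\sup_{P\in\mathcal P_{d,q,\sigma}}\E_P\,h^2\bigl(\tilde f_n,\psi^*(P)\bigr).
\]

\begin{thm}
\label{Thm:Lower}
For each $d\in\mathbb N$ and $q>1$, there exist $\sigma_0,c>0$, depending only on $d$ and $q$, such that for all $\sigma\in(0,\sigma_0]$ and $n\in\mathbb N$,
\[
\inf_{\tilde f_n}\mathcal R(\tilde f_n,\mathcal P_{d,q,\sigma})\geq c\,n^{-1/\kappa}.
\]
\end{thm}

Each term in \eqref{Eq:kappa} comes from its own construction. The first is the cap construction of \citet{KimSamworth2016}, for which the model is correct. The third reflects the heavy-tail effect already visible in \eqref{Eq:BS}. A tiny mass placed far away gives the projection an exponential tail, and the sample may miss this mass entirely.

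The second term combines the two effects. Take a density proportional to $e^{-x_d}$ on a cone whose cross-section is a $(d-1)$-dimensional ball with some caps of depth $\theta$ removed. There are about $\theta^{-(d-2)/2}$ caps, and the wedge over each of them has probability of order $\theta^{d/2}$. The log-density is affine along rays from the apex. Consequently the projection is unchanged if each observation from a wedge is multiplied by $R$ with probability $1/R$, and is moved to the apex otherwise. This makes the wedges $R$ times harder to detect. The moment condition allows $R=\theta^{-1/(q-1)}$, so the wedges cannot be detected when $n\theta^{d/2+1/(q-1)}$ is small. Together they account for a squared Hellinger distance of order $\theta$.

\section{Envelopes and convex minorants}
\label{Sec:Env}

\subsection{Envelopes for log-concave projections}

For $\tau\in(0,1]$, let $\mathcal Q_\tau$ be the set of distributions $Q$ on $\R^d$ satisfying
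\[
Q\|x\|\leq3,\qquad\Bigl\|\int x\,dQ(x)\Bigr\|\leq\tau,\qquad\inf_{\|u\|=1,\,t\in\R}Q|u^Tx-t|\geq\frac\sigma4 .
\]
The first result extends the envelopes of \citet{KimSamworth2016} to projections of such distributions.

\begin{prop}
\label{Prop:Env}
There exist $\tau,a,r\in(0,1]$ and $b,B\geq1$, depending only on $d$ and $\sigma$, with the following properties.
\begin{enumerate}
\item[(a)] If $Q\in\mathcal Q_\tau$ and $V:=B-\log\psi^*(Q)$, then $V(x)\geq2+a\|x\|$ for all $x$, $V(x)\leq b$ for $\|x\|\leq r$, and $QV\leq b$.
\item[(b)] If $P$ has mean zero, $P\|x\|^q\leq2^q$ and $\sigma_P\geq\sigma$, then $P\in\mathcal Q_\tau$ and $\Pr(\Pn\notin\mathcal Q_\tau)\lesssim n^{-\min\{1/2,\,1-1/q\}}$.
\end{enumerate}
\end{prop}

We fix these constants, and write $\mathcal V$ for the class of continuously differentiable, convex functions $V:\R^d\to\R$ such that $V(x)\geq1+a\|x\|$ for all $x$ and $V(x)\leq b$ for $\|x\|\leq r$.

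\subsection{Nested convex minorants}

For $V\in\mathcal V$ and $y\in\R^d$, define
\[
\ell_y(x):=V(y)+\nabla V(y)^T(x-y),\qquad\rho(y):=\bigl(1+\|\nabla V(y)\|\bigr)V(y)^2 .
\]
Thus $\rho(y)$ is large when the tangent plane $\ell_y$ is steep, or touches $V$ where the density is small. In both cases the plane has little influence on $\int e^{-V}$. Let $W_0(x):=1+a\|x\|$ and, for $i\in\mathbb N$,
\[
W_i:=\max\Bigl\{W_0,\ \sup_{y:\rho(y)\leq2^i}\ell_y\Bigr\},
\]
where the supremum of an empty family is $-\infty$. Then $W_0\leq W_1\leq\cdots\leq V$, and $W_i$ is convex and $2^i$-Lipschitz. The next result shows that we can afford a relative error in $W_i$ that grows almost like $2^i$.

\begin{prop}
\label{Prop:Minorant}
Let $V\in\mathcal V$, $J\in\mathbb N$ and $0=\mu_0\leq\mu_1\leq\cdots\leq\mu_J\leq1/2$. The convex function $F:=\max_{0\leq i\leq J}(1-\mu_i)W_i$ satisfies
\[
\log\int e^{-F}\leq\log\int e^{-V}+C\Bigl(2^{-J}+\sum_{i=1}^J\mu_i2^{-i}\Bigr).
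\]
\end{prop}

\section{Entropy bounds and rates of convergence of the maximum likelihood estimator}
\label{Sec:Rates}

We now cut each layer $W_i-W_{i-1}$ by level and by location. Let $\Lambda$ and $R$ range over $\{1,2,4,\ldots\}$, and write $[t]_{s_1}^{s_2}:=\min\{\max(t,s_1),s_2\}$. Set $A_1:=\{x:\|x\|_\infty<2\}$ and $A_R:=\{x:R\leq\|x\|_\infty<2R\}$ for $R\geq2$. For $V\in\mathcal V$ and $i\in\mathbb N$, define
\[
g_{i,\Lambda,R}:=\Lambda^{-1}\bigl(\clip{W_i}-\clip{W_{i-1}}\bigr)\one_{A_R}.
\]
These functions take values in $[0,1]$. Since $W_{i-1}\geq1$, we have
\begin{equation}
\label{Eq:Decomp}
W_i-W_{i-1}=\sum_{\Lambda,R}\Lambda\,g_{i,\Lambda,R}.
\end{equation}
Let $\mathcal G_{i,\Lambda,R}$ be the class of all $g_{i,\Lambda,R}$ as $V$ varies over $\mathcal V$. We write $N_\infty(\epsilon,\mathcal G)$ for the $\epsilon$-covering number of a class $\mathcal G$ in the supremum norm, and put $D:=\max(d,3)$.

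\begin{thm}
\label{Thm:Entropy}
Let $p:=2^iR/\Lambda$. Then $\mathcal G_{i,\Lambda,R}=\{0\}$ unless $c\leq p\leq C2^i$. In that range,
\[
\log N_\infty(\epsilon,\mathcal G_{i,\Lambda,R})\lesssim\bigl\{p^{(D-2)/2}+R^{-2}p^{(D-1)/2}\bigr\}\epsilon^{-D/2}
\]
for all $\epsilon\in(0,1]$.
\end{thm}

For $d\geq3$, the factor $p^{(d-1)/2}$ counts caps of depth $1/p$ in $\R^d$, as in the correctly specified problem. Far from the origin it is replaced by the smaller factor $p^{(d-2)/2}$. The reason is that a steep plane in $W_i$ must touch $V$ near the origin. If it is also active at a distant point, then the function is affine along the segment between the two. Its values in the distant region are then determined by its restrictions to two hypersurfaces. This is the counterpart of the cone in Section~\ref{Sec:Lower}.

Let
\[
\delta_n:=\begin{cases}(n^{-1}\log n)^{1/\kappa}&\text{if }d\geq5\text{ and }q=\frac{d-2}{d-4},\\ n^{-1/\kappa}&\text{otherwise.}\end{cases}
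\]
Combining Theorem~\ref{Thm:Entropy} with Proposition~\ref{Prop:Minorant} bounds the amount by which the empirical log-likelihood can exceed the best population log-likelihood.

\begin{thm}
\label{Thm:Uniform}
Let $P\|x\|^q\leq2^q$, $\sigma_P\geq\sigma$ and $n\geq2$. There is a non-negative random variable $Z_n$ with $\E Z_n\lesssim\delta_n$ such that, simultaneously for all $V\in\mathcal V$,
\[
\Pn V+\log\int e^{-V}\geq-P\log\psi^*(P)-Z_n .
\]
\end{thm}

We can now state our main result. If the sample lies in a hyperplane, we let $\hat f_n$ be an arbitrary fixed density.

\begin{thm}
\label{Thm:Main}
For each $d\in\mathbb N$, $q>1$ and $\sigma\in(0,1]$, there exists $C>0$ such that for all $n\geq2$,
\[
\mathcal R(\hat f_n,\mathcal P_{d,q,\sigma})\leq C\delta_n .
\]
\end{thm}

Hence, for $\sigma\leq\sigma_0$, the maximum likelihood estimator is a minimax rate-optimal estimator of the log-concave projection, apart from the logarithmic factor in the exceptional case. It achieves this without knowledge of $q$ or $\sigma$. The projection is affine equivariant and $h$ is affine invariant, so the same bound holds for any $P$ with an invertible affine image in $\mathcal P_{d,q,\sigma}$.

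\section{Appendix}

\subsection{Proofs from Section~\ref{Sec:Lower}}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
In each construction below, $Y$ has a density $f\in\mathcal F_d$, and $X\sim P$ satisfies
\begin{equation}
\label{Eq:Spread}
\E(X\mid Y)=Y,\qquad\E\log f(X)=\E\log f(Y).
\end{equation}
This implies that $\psi^*(P)=f$. Indeed, for any $g\in\mathcal F_d$, Jensen's inequality gives
\[
\E\log g(X)\leq\E\log g(Y)\leq\E\log f(Y)=\E\log f(X).
\]
We will also have $\E\|X\|^q\leq C$, and $f\geq c$ on a fixed ball, with constants depending only on $d$ and $q$. By Jensen's inequality again, $\E|u^T(X-\E X)|\geq\E|u^T(Y-\E Y)|\gtrsim1$ for unit vectors $u$. After multiplying all the variables by one constant, which does not alter Hellinger distances, we therefore have $P\in\mathcal P_{d,q,\sigma_0}$ for some $\sigma_0>0$.

We use the following family of sets in $\R^k$, $k\geq2$. For small $\theta>0$, choose unit vectors $v_{j,l}$, for $j=1,\ldots,K$ and $l\in\{0,1\}$, that are more than $3\theta^{1/2}$ apart, with $K\asymp\theta^{-(k-1)/2}$. The cap $H_{j,l}:=\{x:\|x\|\leq1,\ v_{j,l}^Tx>1-\theta\}$ lies within distance $(2\theta)^{1/2}$ of $v_{j,l}$. So the caps are disjoint, and they have a common volume $v\asymp\theta^{(k+1)/2}$. For $\omega\in\{0,1\}^K$, let $C_\omega$ be the closed unit ball with $H_{1,\omega_1},\ldots,H_{K,\omega_K}$ removed. This set is closed and convex, and contains the ball of radius $1/2$. Its volume $m\asymp1$ does not depend on $\omega$. For $d\leq2$ only the last term of \eqref{Eq:kappa} matters, so we assume $d\geq3$ for the first two.

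\emph{The first term.} Take $k=d$, and let $X=Y$ be uniform on $C_\omega$. Lemma~\ref{Lemma:Assouad} applies with $B_j=H_{j,0}\cup H_{j,1}$ and $\gamma=2v/m$. Neighbouring distributions are at total variation distance $v/m$, which is at most $1/(2n)$ if $\theta=cn^{-2/(d+1)}$ with $c$ small. The risk is then at least $K\gamma/8\asymp n^{-2/(d+1)}$.

\emph{The second term.} Take $k=d-1$. Let $U$ be uniform on $C_\omega$, let $T$ be independent with a Gamma$(d,1)$ distribution, and set $Y:=T(U,1)$. The density of $Y$ is
\[
f_\omega(x)=\frac{e^{-x_d}}{(d-1)!\,m}
\]
on the closed convex cone $\{t(u,1):t\geq0,\ u\in C_\omega\}$, and zero elsewhere. Let $R:=\theta^{-1/(q-1)}$. Independently of $Y$, let $\xi$ equal $R$ with probability $1/R$ and $0$ otherwise. Put $X:=\xi Y$ if $U\in\bigcup_{j,l}H_{j,l}$, and $X:=Y$ otherwise. Since $\E\xi=1$ and $\log f_\omega$ is affine on the cone, \eqref{Eq:Spread} holds. Moreover,
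\[
\E\|X\|^q\lesssim1+KvR^{q-1}\asymp1+\theta R^{q-1}=2 .
\]
The mass that $X$ places at the origin is the same for every $\omega$. Hence the distributions of $X$ for neighbouring $\omega$ are at total variation distance
\[
\frac{v}{mR}\asymp\theta^{\frac d2+\frac1{q-1}}.
\]
Choose $\theta=cn^{-1/\{d/2+1/(q-1)\}}$ with $c$ small. We apply Lemma~\ref{Lemma:Assouad} with $B_j:=\{t(u,1):t>0,\ u\in H_{j,0}\cup H_{j,1}\}$ and $\gamma=2v/m$. The risk is at least $K\gamma/8\asymp\theta$.

\emph{The third term.} Let $\theta:=(2n)^{-(q-1)/(2q)}$ and $\pi:=\theta^{(q+1)/(q-1)}$. In both hypotheses, the last $d-1$ coordinates of $X$ and $Y$ coincide. They are uniform on $[-1,1]^{d-1}$ and independent of the first coordinates, which we denote by $X'$ and $Y'$. Under the first hypothesis $Y'$ is uniform on $[-1,1]$. Under the second it has density $\exp\{-(|y|-1)_+/\theta\}/\{2(1+\theta)\}$.

If $|Y'|\leq1$, let $X'=\pm1$ with probabilities $(1\pm Y')/2$. If $|Y'|>1$, let $X':=\mathrm{sgn}(Y')\{1+\xi(|Y'|-1)\}$, where $\xi$ is independent and equals $1/\pi$ with probability $\pi$ and $0$ otherwise. Then \eqref{Eq:Spread} holds, and $\E|X'|^q\lesssim1+\theta^{q+1}\pi^{1-q}=2$. In both cases $X'$ is symmetric. It equals $\pm1$ almost surely under the first hypothesis, and with probability at least $1-\theta\pi=1-1/(2n)$ under the second. The two projections are at squared Hellinger distance at least $\theta/(1+\theta)$. Lemma~\ref{Lemma:Assouad} with $K=1$ and $B_1=\R^d$ shows that the risk is at least $\theta/16$.
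\end{proof}

\subsection{Proofs from Section~\ref{Sec:Env}}

\begin{proof}[Proof of Proposition~\ref{Prop:Env}]
(a) Let $Q\in\mathcal Q_1$ and $f:=\psi^*(Q)$. By (F1) in Section~\ref{Sec:Cited}, $f$ has the same mean $m$ as $Q$. Let $\Sigma$ be the covariance matrix of $f$, with smallest eigenvalue $\lambda$. By (F2),
\begin{equation}
\label{Eq:Envelope}
\log f(x)\leq B_0-\tfrac12\log\det\Sigma-A_0\|\Sigma^{-1/2}(x-m)\| .
\end{equation}
If $u$ is a unit eigenvector for $\lambda$, then $\|\Sigma^{-1/2}(x-m)\|\geq\lambda^{-1/2}|u^T(x-m)|$. Comparing $f$ with the density proportional to $e^{-\|x\|}$, we obtain
\[
-C\leq Q\log f\leq B_0-\tfrac12\log\det\Sigma-\frac{A_0\sigma}{4\lambda^{1/2}} .
\]
As $\det\Sigma\geq\lambda^d$, this forces $\lambda\geq c$. It also gives $\det\Sigma\leq C$, so all eigenvalues of $\Sigma$ lie in $[c,C]$. The lower bound on $V$ now follows from \eqref{Eq:Envelope} for suitable $a$ and $B$, and $QV\leq B+C$.

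Let $e_1,\ldots,e_d$ be the standard basis. By (F2), $f\geq c$ at the points $m\pm\Sigma^{1/2}e_j/4$, and hence on their convex hull. This hull contains a ball about $m$ of radius $2r$, for some $r\in(0,1]$ depending only on $d$ and $\sigma$. It remains to take $\tau:=r$ and $b$ large.

(b) We have $P\|x\|\leq2$. Since $|t|\leq P|u^Tx-t|$, we also have $\sigma\leq P|u^Tx|\leq2P|u^Tx-t|$ for all unit $u$ and all $t$. Thus $P\in\mathcal Q_\tau$. For any $g$ with $P|g|^q\leq C$,
\begin{equation}
\label{Eq:Mean}
\E|\Pn g-Pg|\lesssim n^{-\min\{1/2,\,1-1/q\}},
\end{equation}
by Cauchy--Schwarz if $q\geq2$ and by (F4) if $q<2$. Take $(\sigma/32)$-nets of the unit sphere and of $[-4,4]$. By \eqref{Eq:Mean} and Markov's inequality, the following hold outside an event of the stated probability: $\Pn\|x\|\leq3$; the sample mean has norm at most $\tau$; and $\Pn|u^Tx-t|\geq3\sigma/8$ for all $u$ and $t$ in the nets. When $\Pn\|x\|\leq3$, the quantity $\Pn|u^Tx-t|$ is $3$-Lipschitz in $u$ and $1$-Lipschitz in $t$, and it is at least 1 for $|t|>4$. Hence $\Pn\in\mathcal Q_\tau$.
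\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Minorant}]
Let $E_i:=\{x:W_i(x)<V(x)\}$. We first claim that
\begin{equation}
\label{Eq:Layer}
\int_{E_i}e^{-W_i/4}\lesssim2^{-i}\qquad\text{for all }i\geq0 .
\end{equation}
Since $W_i\geq W_0$, it suffices to consider $i\geq i_0$, for a large constant $i_0$. We have $\|\nabla V(0)\|\leq b/r$, so we may assume that $\rho(0)<2^i$.

Fix a unit vector $e$. The function $\rho$ is continuous and tends to infinity along the ray $\{se:s\geq0\}$. Let $y=s_0e$ be the first point of the ray at which $\rho=2^i$. Then $se\notin E_i$ for $s\leq s_0$. Write $t:=V(y)$ and $u:=\nabla V(y)$, so that $1+\|u\|=2^it^{-2}$ and $0<s_0\leq t/a$. Since $\ell_y\leq V\leq b$ on the ball of radius $r$,
\[
u^Ty\geq t+r\|u\|-b=r2^it^{-2}+t-b-r\geq\tfrac12r2^it^{-2}.
\]
The last step holds for $i\geq i_0$ because $r2^it^{-2}/2+t\geq c2^{i/3}$ for all $t>0$. It follows that $u^Te\geq c2^it^{-3}$. Using $W_i\geq(W_0+\ell_y)/2$ and the boundedness of $s^{d-1}e^{-W_0(se)/8}$, we find that
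\[
\int_{s_0}^\infty e^{-W_i(se)/4}s^{d-1}\,ds\lesssim\int_{s_0}^\infty e^{-\{t+(s-s_0)u^Te\}/8}\,ds\lesssim t^3e^{-t/8}2^{-i}\lesssim2^{-i}.
\]
Integrating over $e$ proves \eqref{Eq:Layer}.

Outside $E_0$ we have $F=V$. On $E_{i-1}\setminus E_i$, where $1\leq i\leq J$, we have $F\geq(1-\mu_i)V$, so
\[
e^{-F}-e^{-V}\leq\mu_iVe^{-V/2}\leq4\mu_ie^{-W_{i-1}/4}.
\]
On $E_J$ we have $e^{-F}\leq e^{-W_J/4}$. By \eqref{Eq:Layer}, therefore, $\int(e^{-F}-e^{-V})\lesssim2^{-J}+\sum_i\mu_i2^{-i}$. The result follows because $\int e^{-V}\gtrsim1$.
\end{proof}

\subsection{Proofs from Section~\ref{Sec:Rates}}

\begin{proof}[Proof of Theorem~\ref{Thm:Entropy}]
If $g_{i,\Lambda,R}(x)\neq0$, then $x\in A_R$, $W_{i-1}(x)<2\Lambda$ and $W_i(x)>\Lambda$. Since $\Lambda\geq1$ and $1+a\|x\|\leq W_{i-1}(x)\leq W_i(x)\leq b+2^i\|x\|$, we deduce that
\begin{equation}
\label{Eq:Range}
aR/2\leq\Lambda\leq(b+2d^{1/2})2^iR .
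\end{equation}
This proves the first assertion, and we assume \eqref{Eq:Range} from now on. It suffices to prove the entropy bound for the class of restrictions of $\Lambda^{-1}\clip{W_j}$ to $A_R$, for $j=i-1$ and $j=i$. We may assume that $j\geq1$.

Suppose that $G$ is a supremum of affine functions whose gradients have norm at most $L$. Lemma~\ref{Lemma:Clipped}, applied to $x\mapsto\Lambda^{-1}G(2Rx)-1$, shows that the restrictions to $A_R$ of all such $\Lambda^{-1}\clip{G}$ have entropy at most
\begin{equation}
\label{Eq:Crude}
C(1+LR/\Lambda)^{(D-1)/2}\epsilon^{-D/2}.
\end{equation}
Taking $L=2^i$ proves the theorem when $R<R_0:=2b/a$.

Now let $R\geq R_0$, so that $R\geq2$ and $\Lambda\geq b$. Write $W_j=\max\{W_0,G^-,G^+\}$, where $G^-$ and $G^+$ are the suprema of $\ell_y$ over
\[
\{y:\rho(y)\leq2^j,\ V(y)\leq aR/4\}\quad\text{and}\quad\{y:\rho(y)\leq2^j,\ V(y)>aR/4\},
\]
respectively. Truncation commutes with maxima and $W_0$ is fixed, so we may treat $G^-$ and $G^+$ separately. The planes in $G^+$ have gradients of norm at most $C2^iR^{-2}$. By \eqref{Eq:Crude}, they contribute entropy at most $C\{1+R^{-2}p^{(D-1)/2}\}\epsilon^{-D/2}$, which is of the required order.

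We turn to $G^-$. Its index set is compact, and we may assume that it is non-empty. Fix $x$, and let $y$ attain the supremum defining $G^-(x)$. Then $G^-$ is convex, lies between $\ell_y$ and $V$, and agrees with $\ell_y$ at both $x$ and $y$. Hence
\begin{equation}
\label{Eq:Ruled}
G^-\text{ is affine on the segment }[y,x],\qquad\|y\|\leq R/4,\qquad1\leq G^-(y)\leq\Lambda .
\end{equation}
Note also that $G^-(0)\leq b\leq\Lambda$.

Let $S_1:=\{x:\|x\|_\infty=R/2\}$ and $S_2:=\{x:\|x\|_\infty=3R/4\}$. Let $G$ and $G'$ be the functions $G^-$ arising from two elements of $\mathcal V$. Suppose that $[G]_{-\Lambda}^{3\Lambda}$ and $[G']_{-\Lambda}^{3\Lambda}$ differ by at most $\eta\leq\Lambda/25$ on $S_1\cup S_2$. We claim that
\begin{equation}
\label{Eq:Slices}
\bigl|\clip{G}-\clip{G'}\bigr|\leq25\eta\quad\text{on }A_R .
\end{equation}

First consider any $x$ with $3R/4\leq\|x\|_\infty\leq2R$ and $G(x)\in[\Lambda,2\Lambda]$. The segment $[y,x]$ in \eqref{Eq:Ruled} meets $S_1$ at a point $z_1$ and then $S_2$ at a point $z_2$. We can write $x=z_2+s(z_2-z_1)$ with $0\leq s\leq12$. Both $G(z_1)$ and $G(z_2)$ lie in $[1,2\Lambda]$, so $|G'(z_l)-G(z_l)|\leq\eta$ for $l=1,2$. Since $G'$ is convex and $G$ is affine on the segment,
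\begin{equation}
\label{Eq:Extrapolate}
G'(x)\geq(1+s)G'(z_2)-sG'(z_1)\geq G(x)-25\eta .
\end{equation}

Next let $x\in A_R$ satisfy $G(x)>2\Lambda$, and choose $x'\in[0,x]$ with $G(x')=2\Lambda$. If $\|x'\|_\infty\geq3R/4$, then $G'(x')\geq2\Lambda-25\eta$ by \eqref{Eq:Extrapolate}. Otherwise $[x',x]$ meets $S_2$ at a point where $G\geq2\Lambda$, and there $G'\geq2\Lambda-\eta$. In both cases, at some point of $[0,x]$ we have $G'\geq2\Lambda-25\eta\geq\Lambda\geq G'(0)$. By convexity, $G'(x)\geq2\Lambda-25\eta$. We have shown that $\clip{G'}\geq\clip{G}-25\eta$ on $A_R$, and \eqref{Eq:Slices} follows by symmetry.

The set $S_1\cup S_2$ is a union of $4d$ cubes of dimension $d-1$ and side of order $R$. We apply Lemma~\ref{Lemma:Clipped} with $k=D-1$ to $(G^-+\Lambda)/(4\Lambda)$ on each of them, and take $\eta=\epsilon\Lambda/25$ in \eqref{Eq:Slices}. This shows that $G^-$ contributes entropy at most $Cp^{(D-2)/2}\epsilon^{-(D-1)/2}$, and completes the proof.
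\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Uniform}]
We have $\kappa\geq2q/(q-1)>2$, and hence $\kappa\geq(D+1)/2$. We can therefore fix $\alpha$ and $\eta\in(0,1)$ with
\begin{equation}
\label{Eq:alpha}
\alpha>\max\Bigl\{2,\ \frac D2,\ \frac{q+1}{q-1}\Bigr\},\qquad(1+\eta)(\alpha-1)<\kappa-1 .
\end{equation}
Choose $J\in\mathbb N$ with $2^{-J}\asymp\delta_n$. For $1\leq i\leq J$, define
\[
\lambda_i:=\tfrac18\,2^{-(1+\eta)(J-i)},\qquad\mu_i:=2\sum_{j=1}^i\lambda_j,
\]
and set $\mu_0:=0$. Then $\mu_i\leq4\lambda_i\leq1/2$ and $\sum_{i=1}^J\lambda_i2^{-i}\lesssim2^{-J}$. In the distant regions, where $P$ has little mass, we allow a larger tolerance. Let
\[
z=z_{i,\Lambda,R}:=\frac{R^q}{2^i\Lambda},\qquad\lambda_{i,\Lambda,R}:=\lambda_i\max(1,z)^{1/2}.
\]
Let $Z_{i,\Lambda,R}$ be the random variable given by Lemma~\ref{Lemma:Offset} for the class $\mathcal G_{i,\Lambda,R}$ and the tolerance $\lambda_{i,\Lambda,R}$. We take it to be zero when the class is $\{0\}$. Put
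\[
Z:=|\Pn W_0-PW_0|+\sum_{i=1}^J\sum_{\Lambda,R}\Lambda Z_{i,\Lambda,R}.
\]
For every $V\in\mathcal V$, the inequality $V\geq W_J$ and \eqref{Eq:Decomp} yield
\begin{equation}
\label{Eq:Start}
\Pn V\geq PW_0+\sum_{i=1}^J\sum_{\Lambda,R}\Lambda\,P(g_{i,\Lambda,R}-\lambda_{i,\Lambda,R})_+-Z .
\end{equation}

\emph{The deterministic part.} We first replace $\lambda_{i,\Lambda,R}$ by $\lambda_i$ in \eqref{Eq:Start}. The two differ only when $z>1$, and $\Lambda z^{1/2}=2^{-i}R^qz^{-1/2}$. For fixed $i$ and $R$, the values of $z$ form a geometric sequence. The replacement therefore changes the sum by at most
\[
\sum_{i=1}^J\sum_R\sum_{\Lambda:z>1}\lambda_i\Lambda z^{1/2}P(A_R)\lesssim\sum_{i=1}^J\lambda_i2^{-i}\sum_RR^qP(A_R)\lesssim2^{-J},
\]
where we have used $\sum_RR^qP(A_R)\leq1+P\|x\|^q$.

At a given point $x$, we have $g_{i,\Lambda,R}(x)\neq0$ for at most one $R$, and only for $\Lambda<W_i(x)$. These values of $\Lambda$ sum to at most $2W_i(x)$. By \eqref{Eq:Decomp},
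\[
\sum_{\Lambda,R}\Lambda(g_{i,\Lambda,R}-\lambda_i)_+\geq W_i-W_{i-1}-2\lambda_iW_i .
\]
For any $j\in\{0,\ldots,J\}$, we may discard the non-negative terms with $i>j$ to obtain
\[
W_0+\sum_{i=1}^J\sum_{\Lambda,R}\Lambda(g_{i,\Lambda,R}-\lambda_i)_+\geq W_j-2\sum_{i=1}^j\lambda_iW_i\geq(1-\mu_j)W_j .
\]
The left-hand side thus lies above the convex function $F$ of Proposition~\ref{Prop:Minorant}. Combining that proposition with \eqref{Eq:Start}, we conclude that
\[
\Pn V+\log\int e^{-V}\geq PF+\log\int e^{-F}-Z-C2^{-J}\geq-P\log\psi^*(P)-Z-C2^{-J}.
\]
The final inequality holds because $e^{-F}/\int e^{-F}\in\mathcal F_d$. We take $Z_n:=Z+C2^{-J}$, and it remains to bound $\E Z$.

\emph{The stochastic part.} Since $1/\kappa\leq\min\{1/2,1-1/q\}$, the first term of $Z$ has expectation at most $C\delta_n$ by \eqref{Eq:Mean}. Fix $i$, write $L:=2^i$, and index the blocks by $R$ and $p=LR/\Lambda$. Then $\Lambda=LR/p$ and $z=R^{q-1}p/L^2$. Here $p$ ranges over powers of two in $[c,CL]$. By Theorem~\ref{Thm:Entropy} and Lemma~\ref{Lemma:Offset},
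\[
\sum_{\Lambda,R}\Lambda\,\E Z_{i,\Lambda,R}\lesssim\frac{\lambda_i^{1-\alpha}}{n}(T_i+T_i'),
\]
where
\[
T_i:=L\sum_pp^{(D-3)/2}\sum_RR^{-1},\qquad T_i':=L\sum_pp^{(D-4)/2}\sum_RR\max\Bigl(1,\frac{R^{q-1}p}{L^2}\Bigr)^{-(\alpha-1)/2}.
\]
If $D\geq4$, then $T_i\lesssim L^{(D-1)/2}$, and if $D=3$, then $T_i\lesssim iL$. In both cases $T_i\lesssim L^{\kappa-1}$.

By \eqref{Eq:alpha}, $(q-1)(\alpha-1)/2>1$. The inner sum in $T_i'$ is therefore at most $C(L^2/p)^{1/(q-1)}$, and
\[
T_i'\lesssim L^{\frac{2q}{q-1}-1}\sum_pp^\beta,\qquad\text{where }\beta:=\frac{D-4}{2}-\frac1{q-1}.
\]
If $\beta<0$, then $T_i'\lesssim L^{2q/(q-1)-1}$. If $\beta>0$, then $D=d$ and $T_i'\lesssim L^{d/2+1/(q-1)-1}$. So $T_i'\lesssim L^{\kappa-1}$ whenever $\beta\neq0$. The case $\beta=0$ is exactly the case $d\geq5$, $q=(d-2)/(d-4)$, and there $T_i'\lesssim JL^{\kappa-1}$.

Finally, by \eqref{Eq:alpha},
\[
\frac1n\sum_{i=1}^J\lambda_i^{1-\alpha}2^{i(\kappa-1)}\lesssim\frac{2^{J(\kappa-1)}}{n}\sum_{i=1}^J2^{-(J-i)\{\kappa-1-(1+\eta)(\alpha-1)\}}\lesssim\frac{\delta_n^{1-\kappa}}{n}.
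\]
If $\beta\neq0$, the right-hand side equals $\delta_n$. If $\beta=0$, it equals $\delta_n/\log n$, which absorbs the extra factor $J\lesssim\log n$. Hence $\E Z\lesssim\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
After a translation, we may assume that $P$ has mean zero, $P\|x\|^q\leq2^q$ and $\sigma_P\geq\sigma$. Let $f^*:=\psi^*(P)$ and $\Omega:=\{\Pn\in\mathcal Q_\tau\}$. By Proposition~\ref{Prop:Env}(b), $\Pr(\Omega^c)\lesssim\delta_n$.

On $\Omega$, both $\hat f_n$ and $f^*$ are positive near the origin. So $\varrho:=\int(\hat f_nf^*)^{1/2}=1-h^2(\hat f_n,f^*)/2$ is positive, and $(\hat f_nf^*)^{1/2}/\varrho\in\mathcal F_d$. The likelihood of this density is at most that of $\hat f_n$, which gives
\begin{equation}
\label{Eq:Basic}
h^2(\hat f_n,f^*)\leq-2\log\varrho\leq\Pn\log\hat f_n-\Pn\log f^* .
\end{equation}

Still on $\Omega$, let $\hat V:=B-\log\hat f_n$. For $s\in(0,1]$, consider the Moreau envelope
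\[
V_s(x):=\inf_y\Bigl\{\hat V(y)+\frac{\|x-y\|^2}{2s}\Bigr\}.
\]
It is convex and continuously differentiable, and increases pointwise to $\hat V$ as $s\searrow0$. By Proposition~\ref{Prop:Env}(a), $V_s(x)\geq2+a\|x\|-a^2s/2$, and $V_s\leq b$ on the ball of radius $r$. Thus $V_s\in\mathcal V$. Applying Theorem~\ref{Thm:Uniform} to $V_s$ and letting $s\searrow0$, we obtain by dominated convergence that
\[
-\Pn\log\hat f_n=\Pn\hat V+\log\int e^{-\hat V}\geq-P\log f^*-Z_n .
\]
Let $V^*:=B-\log f^*$, so that $V^*\geq0$ and $PV^*\leq b$. By \eqref{Eq:Basic}, $h^2(\hat f_n,f^*)\leq Z_n+\Pn V^*-PV^*$ on $\Omega$. Moreover,
\[
\E\{(\Pn V^*-PV^*)\one_\Omega\}=\E\{(PV^*-\Pn V^*)\one_{\Omega^c}\}\leq b\Pr(\Omega^c).
\]
Since $h^2\leq2$, we conclude that $\E\,h^2(\hat f_n,f^*)\leq\E Z_n+(b+2)\Pr(\Omega^c)\lesssim\delta_n$.
\end{proof}

\subsection{Auxiliary results}

\subsubsection{Results from the literature}
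\label{Sec:Cited}

\begin{enumerate}
\item[(F1)] \citep[Theorem~2.2 and Remark~2.3]{DSS2011}. If $Q$ has a finite first moment and is not supported on a hyperplane, then $\psi^*(Q)$ exists, is unique, and has the same mean as $Q$. Moreover, $Q\log\psi^*(Q)$ is finite.

\item[(F2)] \citep[Theorem~5 of the arXiv version]{KimSamworth2016}. There exist $A_0,B_0>0$, depending only on $d$, such that every $f\in\mathcal F_d$ with mean zero and identity covariance matrix satisfies $f(x)\leq e^{-A_0\|x\|+B_0}$ for all $x$. For each $x$ with $\|x\|\leq1/4$, the infimum of $f(x)$ over such $f$ is positive.

\item[(F3)] \citep[Theorem~2.7.1 and Corollary~2.7.10]{vdVW1996}. Let $T\subset\R^k$ be compact and convex with non-empty interior, and let $T^1$ be the set of points within distance 1 of $T$. Consider the functions on $T$ that are bounded by $M$ and whose gradients are bounded by $M$ and $M$-Lipschitz. This class satisfies $\log N_\infty(\epsilon)\leq C_k\,\mathrm{vol}(T^1)(M/\epsilon)^{k/2}$. The class of convex, $M$-Lipschitz functions on $T$ that are bounded by $M$ satisfies $\log N_\infty(\epsilon)\leq C_{k,T}(M/\epsilon)^{k/2}$.

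\item[(F4)] \citep{vonBahrEsseen1965}. If $\xi_1,\ldots,\xi_n$ are independent with mean zero and $q\in[1,2]$, then $\E|\sum_i\xi_i|^q\leq2\sum_i\E|\xi_i|^q$.
\end{enumerate}

\subsubsection{Auxiliary result for the proof of Theorem~\ref{Thm:Lower}}

In the following form of Assouad's lemma, the target may differ from the sampling distribution.

\begin{lemma}
\label{Lemma:Assouad}
For $\omega\in\{0,1\}^K$, let $P_\omega$ be a distribution and $f_\omega$ a density on $\R^d$. Let $B_1,\ldots,B_K$ be disjoint Borel sets. Suppose that whenever $\omega$ and $\omega'$ differ only in coordinate $j$, we have $\int_{B_j}(f_\omega^{1/2}-f_{\omega'}^{1/2})^2\geq\gamma$, and the total variation distance between $P_\omega$ and $P_{\omega'}$ is at most $1/(2n)$. Then every estimator $\tilde f_n$ satisfies $\max_\omega\E_{P_\omega}h^2(\tilde f_n,f_\omega)\geq K\gamma/8$.
\end{lemma}

\begin{proof}
Let $L_j(\omega):=\int_{B_j}(\tilde f_n^{1/2}-f_\omega^{1/2})^2$. For $\omega$ and $\omega'$ as in the statement, $L_j(\omega)+L_j(\omega')\geq\gamma/2$. The $n$-fold product measures are within $1/2$ in total variation, so $\E_{P_\omega}L_j(\omega)+\E_{P_{\omega'}}L_j(\omega')\geq\gamma/4$. Now average over $\omega$ and sum over $j$.
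\end{proof}

\subsubsection{Auxiliary result for the proof of Theorem~\ref{Thm:Entropy}}

\begin{lemma}
\label{Lemma:Clipped}
Let $k\geq2$ and $p>0$. Let $\mathcal H$ be the class of functions $[G]_0^1$ on $[-1,1]^k$, where $G$ is the supremum of a family of affine functions whose gradients have norm at most $p$. Then, for all $\epsilon\in(0,1]$,
\[
\log N_\infty(\epsilon,\mathcal H)\leq C_k(1+p)^{(k-1)/2}\epsilon^{-k/2}.
\]
The same bound holds for cubes of dimension less than $k$.
\end{lemma}

\begin{proof}
The last statement follows by adding dummy variables. Constants in this proof depend only on $k$. Split the affine functions according to whether the norm of the gradient lies in $[0,1]$ or in $(2^{l-1},2^l]$, where $1\leq l\leq\lceil\log_2p\rceil$. Then $[G]_0^1$ is the maximum of the corresponding truncated suprema, and we may add their entropies.

For gradients of norm at most 1, either $[G]_0^1$ is identically 0 or 1, or $|G|\leq1+2k^{1/2}$ on the cube. By (F3), the entropy is at most $C\epsilon^{-k/2}$. The bounds for the remaining ranges will form a geometric series. So it suffices to prove the lemma when $p\geq2$ and all the gradients have norm in $(p/2,p]$.

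Put $w:=p^{-1/2}$, and associate with $G$ the closed convex set
\[
E:=\{(x,y)\in[-1,1]^k\times[0,w]:y\geq wG(x)\}.
\]
If $E$ is empty, then $[G]_0^1\equiv1$, and we set this function aside. Otherwise, let $\Phi(z):=\mathrm{dist}(z,E)^2$ for $z\in\R^{k+1}$. This function has a $2$-Lipschitz gradient. We will use its values on the thin band
\[
S:=\{x\in\R^k:\|x\|_\infty=2\}\times[-C_1w,C_1w],\qquad C_1:=6k^{1/2}+1 .
\]

We first show that these values determine $[G]_0^1$. Consider two functions $G_1$ and $G_2$, with associated sets $E_1,E_2$ and functions $\Phi_1,\Phi_2$. Suppose that $[G_1(x)]_0^1>[G_2(x)]_0^1+\epsilon$ for some $x\in[-1,1]^k$. Then $z_0:=(x,w[G_2(x)]_0^1)$ belongs to $E_2$. Also, some affine function $\ell$ in the first family, with gradient $u$ say, satisfies $\ell(x)>[G_2(x)]_0^1+\epsilon$. The set $E_1$ is contained in the halfspace $\{(x',y):y\geq w\ell(x')\}$, whose outward unit normal $\nu$ is proportional to $(wu,-1)$. The point $z_0$ lies outside this halfspace, at distance more than
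\[
\frac{w\epsilon}{(1+w^2\|u\|^2)^{1/2}}\geq\frac{\epsilon w^2}{2}.
\]
Choose $s\geq1$ so that the first $k$ coordinates of $z:=z_0+s\nu$ have supremum norm 2. These coordinates have moved a distance of at most $3k^{1/2}$. The last coordinate has therefore moved by at most $3k^{1/2}/(w\|u\|)\leq6k^{1/2}w$, so $z\in S$. Now $\mathrm{dist}(z,E_2)\leq s$ and $\mathrm{dist}(z,E_1)>s+\epsilon w^2/2$, which gives $\Phi_1(z)-\Phi_2(z)>\epsilon w^2$. It thus suffices to cover the functions $\Phi$ on $S$ to accuracy $\epsilon w^2/2$.

The band $S$ is a union of $2k$ boxes, each with $k-1$ sides of length 4 and one side of length $2C_1w$. Fix such a box $T$. On $T$, the functions $\Phi$ and their gradients are uniformly bounded. Apply (F3) in dimension $k-1$ on the two faces $y=\pm C_1w$. This splits the class into at most $\exp\{Cw^{-(k-1)}\}$ cells, within each of which any two functions differ by at most $w^2$ on both faces. Since their gradients are $2$-Lipschitz, they differ by at most $Cw^2$ throughout $T$.

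Fix a member $\Phi_0$ of a cell. For any $\Phi$ in the same cell, the function $z\mapsto w^{-2}(\Phi-\Phi_0)(wz)$ on $w^{-1}T$ is bounded by $C$ and has a $4$-Lipschitz gradient. Every side of $w^{-1}T$ has length at least 1, so this gradient is also bounded by a constant. The $1$-neighbourhood of $w^{-1}T$ has volume at most $Cw^{-(k-1)}$. By (F3) in dimension $k$, the cell therefore has entropy at most $Cw^{-(k-1)}\epsilon^{-k/2}$ at accuracy $\epsilon w^2/2$. As $w^{-(k-1)}=p^{(k-1)/2}$, the result follows.
\end{proof}

\subsubsection{Auxiliary result for the proof of Theorem~\ref{Thm:Uniform}}

\begin{lemma}
\label{Lemma:Offset}
Let $\alpha>2$ and $M\geq1$. Let $\mathcal G$ be a class of measurable functions with values in $[0,1]$ such that $\log N_\infty(\epsilon,\mathcal G)\leq M\epsilon^{-\alpha}$ for all $\epsilon\in(0,1]$. For any distribution $P$ and any $\lambda>0$, there is a non-negative random variable $Z$ with $\E Z\leq C_\alpha M\lambda^{1-\alpha}/n$ such that
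\[
\Pn g\geq P(g-\lambda)_+-Z\qquad\text{for all }g\in\mathcal G .
\]
\end{lemma}

\begin{proof}
If $\lambda\geq1$ we can take $Z=0$, so suppose that $\lambda<1$. We begin with finite classes. Let $0\leq\phi\leq\Delta$ and $\theta\in(0,1]$, and put $s:=2\theta/\Delta$. Since $e^{-t}\leq1-t+t^2/2$ for $t\geq0$, we have $Pe^{-s\phi}\leq\exp\{-s(1-\theta)P\phi\}$. Hence $\E\exp[ns\{(1-\theta)P\phi-\Pn\phi\}]\leq1$. For a set of $N$ such functions, Jensen's inequality gives
\begin{equation}
\label{Eq:Finite}
\E\max_\phi\{(1-\theta)P\phi-\Pn\phi\}_+\leq\frac{\Delta\log(1+N)}{2n\theta}.
\end{equation}

Let $\epsilon_j:=2^{-j}$. For $g\in\mathcal G$, let $\pi_jg$ be a point within $\epsilon_j$ of $g$ in a minimal $\epsilon_j$-cover, and set $g_j:=(\pi_jg-3\epsilon_j)_+$. Then
\[
(g-4\epsilon_j)_+\leq g_j\leq(g-2\epsilon_j)_+ .
\]
So $g_0=0$, and the increments $\phi_j:=g_j-g_{j-1}$ satisfy $0\leq\phi_j\leq6\epsilon_j$. As $g$ varies, there are at most $\exp(2M\epsilon_j^{-\alpha})$ distinct functions $\phi_j$.

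For $K\in\mathbb N$ and $1\leq j\leq K$, put $\theta_j:=(\epsilon_K/\epsilon_j)^{\alpha/2}$. Let $Z_j$ be the maximum in \eqref{Eq:Finite} over the functions $\phi_j$, with $\theta=\theta_j$, and let $Z:=\sum_{j=1}^KZ_j$. Since $\alpha>2$, the sum $\sum_{j=1}^K(\epsilon_K/\epsilon_j)^{\alpha/2-1}$ is bounded by a constant depending only on $\alpha$. Consequently,
\[
\sum_{j=1}^K\theta_j\phi_j\leq C_\alpha'\epsilon_K,\qquad\E Z\leq\frac{CM}{n}\sum_{j=1}^K\frac{\epsilon_j^{1-\alpha}}{\theta_j}\leq\frac{C_\alpha''M\epsilon_K^{1-\alpha}}{n}.
\]
The function $\sum_j(1-\theta_j)\phi_j$ is non-negative and is at least $g_K-C_\alpha'\epsilon_K$. Therefore
\[
\Pn g\geq\sum_{j=1}^K\Pn\phi_j\geq P\sum_{j=1}^K(1-\theta_j)\phi_j-Z\geq P\bigl(g-(4+C_\alpha')\epsilon_K\bigr)_+-Z .
\]
The result follows on taking the smallest $K$ with $(4+C_\alpha')\epsilon_K\leq\lambda$.
\end{proof}

\end{document}
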